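\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,
parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\mi{\mathrm{i}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}

\title{Connecting orbits, complex time,\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider $\dot z=f(z)$ for a complex entire vector field $f$ on $\C^N$.
Homoclinic and heteroclinic orbits are bounded in real time, but may be
singular in complex time. The orbit $\tanh t$ of $\dot z=1-z^2$ is an example.
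Fiedler has proved that singularities must occur if the equilibria are
hyperbolic, and the eigenvalues of departure and of arrival are real,
semisimple, and separately nonresonant.

\smallskip\noindent
We give a short, self-contained proof. Near each equilibrium, a contraction
argument expands the orbit in real exponentials. An entire orbit would
therefore be bounded outside a vertical strip, and on a sequence of horizontal
segments across the strip. By the maximum principle and Liouville's theorem, it
would be constant. The proof needs no invariant manifolds, no Poincar\'e
linearization, and no Fourier theory of almost-periodic functions.
\end{abstract}

\section{Introduction}\label{Int}

\subsection{Connecting orbits in complex time}

The effect of time discretization on a flow depends on the behavior of that
flow at nonreal times. To be specific, let $f:\C^N\to\C^N$ be complex entire,
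and consider
\begin{equation}\label{ode}
\dot z=f(z)
\end{equation}
in complex time $t=\sigma+\mi\tau$. A \emph{connecting orbit} is a nonconstant
solution $\Gamma:\R\to\C^N$ such that
\begin{equation}\label{con}
\Gamma(\sigma)\to v^\pm \qquad\text{for } \sigma\to\pm\infty .
\end{equation}
Throughout, $v^\pm$ are \emph{hyperbolic} equilibria: $f(v^\pm)=0$, and
$f'(v^\pm)$ have no eigenvalues on the imaginary axis. The orbit is
\emph{homoclinic} if $v^+=v^-$, and \emph{heteroclinic} if $v^+\neq v^-$.
We call it \emph{complex entire} if it extends holomorphically to all $t\in\C$.

Discretization with step size $\varepsilon$ can split a real homoclinic orbit.
Under nondegeneracy assumptions, Fiedler and Scheurle \cite{FiedlerScheurle}
bound the splitting by $C_\eta\exp(-\eta/\varepsilon)$, provided that $\Gamma$
is analytic near the strip $|\Im t|\le\eta$. A complex entire orbit would admit
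every $\eta>0$. Fiedler \cite{Fiedler} has asked whether such orbits exist, and
has excluded them under the following assumptions.

\subsection{Spectral assumptions}

Let $S^u$ be the set of eigenvalues of $f'(v^-)$ with positive real part.
Let $S^s$ be the set of eigenvalues of $f'(v^+)$ with negative real part.
\begin{itemize}
\item[(H1)] The eigenvalues in $S^u$ and $S^s$ are real and semisimple.
\item[(H2)] No element of $S^u$ is a sum of two or more elements of $S^u$,
repetitions allowed. The same holds for $S^s$.
\end{itemize}
Assumption (H2) is \emph{separate nonresonance}. It permits resonances which
involve both $S^u$ and $S^s$. The dimension $N$ is arbitrary. Unless stated
otherwise, $f$ and $\Gamma$ need not be real for real arguments.

\subsection{Real nonresonant spectra force singularities}

Our purpose is a simpler proof of the main results of \cite{Fiedler}, namely
theorems 1.1 and 1.2 and corollary 1.3 there.

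\begin{thm}[Fiedler]\label{thmhom}
Under assumptions \textup{(H1)} and \textup{(H2)}, no homoclinic orbit of
\eqref{ode} is complex entire.
\end{thm}

\begin{thm}[Fiedler]\label{thmhet}
Under assumptions \textup{(H1)} and \textup{(H2)}, no heteroclinic orbit of
\eqref{ode} is complex entire.
\end{thm}

In imaginary time, the failure to be entire takes the form of blow-up.

\begin{cor}[Fiedler]\label{corblow}
Let $\Gamma$ be a connecting orbit, and assume \textup{(H1)} and \textup{(H2)}.
Then there exists $\sigma_0\in\R$ such that the solution of
\begin{equation}\label{imag}
\frac{dz}{d\tau}=\mi f(z),\qquad z(0)=\Gamma(\sigma_0),
\end{equation}
blows up at some finite real $\tau^*\neq0$. If $f$ and $\Gamma$ are real for
real arguments, then it blows up at both $\tau=\pm\tau^*$.
\end{cor}

\subsection{Periodicity versus recurrence}

Liouville's theorem is an established tool when unstable manifolds are
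one-dimensional. Ushiki \cite{Ushiki} used it to exclude saddle connections of
entire planar diffeomorphisms. Planar flows are treated in
\cite{FiedlerScheurle}. For parabolic PDEs, Stuke \cite{Stuke} related
heteroclinic orbits in one-dimensional fast unstable manifolds to blow-up in
complex time. Fiedler and Stuke \cite[corollary 1.5]{FiedlerStuke} give a very
short argument in that case: an entire orbit would have an imaginary period,
would therefore be bounded, and hence would be constant.

With rationally independent eigenvalues, an imaginary period need not exist.
The proof in \cite{Fiedler} therefore takes a longer route. It constructs
holomorphic local stable and unstable manifolds, and linearizes the flow on them
by Poincar\'e's theorem. This makes $\Gamma$ quasi-periodic on distant vertical
lines. Cauchy's theorem then shows that the Bohr--Fourier coefficients on these
lines agree, after rescaling. The zero frequency excludes heteroclinic orbits.
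The homoclinic case requires all frequencies, and the recovery of $\Gamma$ from
its Fourier coefficients. The PDE version \cite[theorem 1.1]{FiedlerStuke} also
rests on Poincar\'e linearization. It assumes a stable target $v^+$, and so does
not cover homoclinic orbits.

Our observation is that Liouville's argument does not need a period. The
maximum principle yields boundedness from approximate returns in imaginary time,
however far apart they are. We take these returns, and their transport along
horizontal segments by the ODE, from the proof of \cite[lemma 5.1]{Fiedler}.
The Fourier analysis which they serve there becomes unnecessary, and so does the
distinction between homoclinic and heteroclinic orbits.

Our only local input is an expansion of the single orbit $\Gamma$ in
exponentials. Such expansions are classical and go back to Lyapunov's first
method \cite{Lyapunov}; compare also the parameterization method \cite{CFL}.
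We derive ours directly, by solving Perron's integral equation \cite{Perron} in
two norms at once. This replaces both the invariant manifolds and their
linearization.

\subsection{Overview}

Section \ref{Exp} establishes the expansion. Section \ref{Pro} proves both
theorems together, and then the corollary. Section \ref{Lim} indicates where the
argument stops. We use only the contraction principle, basic ODE theory, and
elementary function theory.

\section{Exponential series near the equilibria}\label{Exp}

Let $\Omega^u\subset(0,\infty)$ consist of all sums of one or more elements of
$S^u$, repetitions allowed. Define $\Omega^s\subset(-\infty,0)$ from $S^s$ in
the same way. Any bounded interval contains only finitely many such sums.
We write $|\cdot|$ for the maximum norm on $\C^N$.

\begin{lem}\label{lemexp}
Let $\Gamma$ be a connecting orbit, and assume \textup{(H1)} and \textup{(H2)}.
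Then there exist $R>0$ and coefficients $c_\omega\in\C^N$ with
$\sum_{\omega\in\Omega^u\cup\Omega^s}|c_\omega|\,e^{-|\omega|R}<\infty$,
such that
\begin{equation}\label{series}
\Gamma(\sigma)=
\begin{cases}
v^-+\sum_{\omega\in\Omega^u}c_\omega e^{\omega\sigma}, & \sigma\le -R,\\[1ex]
v^++\sum_{\omega\in\Omega^s}c_\omega e^{\omega\sigma}, & \sigma\ge R.
\end{cases}
\end{equation}
\end{lem}

The lemma also follows from the tools of \cite{Fiedler}: just expand a
linearizing chart of each invariant manifold in its Taylor series. Readers
content with that may pass to section \ref{Pro}. The following proof is
independent of those tools.

\begin{proof}
By time reversal, it suffices to obtain the first expansion for all large $R$.
We may assume $v^-=0$. In multi-index notation, write
\[
f(z)=Az+g(z),\qquad g(z)=\sum_{|\mathbf n|\ge2}g_{\mathbf n}z^{\mathbf n}.
\]
Let $P_\mu$ be the spectral projection of $A$ at $\mu\in S^u$, and put
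$P:=\sum_{\mu\in S^u}P_\mu$ and $Q:=\mathrm{id}-P$. Semisimplicity gives
$e^{A\sigma}P=\sum_{\mu\in S^u}e^{\mu\sigma}P_\mu$.

\emph{Step 1: two norms.}
Let $\mathcal C$ be the Banach space of bounded continuous functions
$z:(-\infty,0]\to\C^N$, with sup-norm $\|z\|_\infty$. Let
$\mathcal E\subset\mathcal C$ consist of the sums
\[
z(\sigma)=\sum_{\omega\in\Omega^u}a_\omega e^{\omega\sigma},
\qquad \|z\|_1:=\sum_{\omega\in\Omega^u}|a_\omega|<\infty .
\]
The coefficients are unique, because the nonzero term of least exponent
dominates for $\sigma\to-\infty$. Thus $\mathcal E$ is a Banach space, a copy of
$\ell^1$, and $\|z\|_\infty\le\|z\|_1$. Let $\mathcal E_2\subset\mathcal E$ be
the closed subspace of sums with exponents in $\Omega^u+\Omega^u$.

Both norms are submultiplicative on scalar components. Telescoping each
monomial of $g$ therefore gives, in either norm,
\begin{equation}\label{lip}
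\|g(z)-g(w)\|\le L(r)\,\|z-w\|\qquad\text{for } \|z\|,\|w\|\le r .
\end{equation}
Here $L(r):=\sum_{|\mathbf n|\ge2}|\mathbf n|\,|g_{\mathbf n}|\,r^{|\mathbf n|-1}$
tends to zero with $r$. Moreover $g$ maps $\mathcal E$ into $\mathcal E_2$,
since each monomial has at least two factors.

\emph{Step 2: Perron's operator.}
For $h\in\mathcal C$ and $\sigma\le0$, define
\[
(Kh)(\sigma):=\int_0^\sigma e^{A(\sigma-s)}Ph(s)\,ds
+\int_{-\infty}^\sigma e^{A(\sigma-s)}Qh(s)\,ds .
\]
By hyperbolicity, both kernels decay exponentially in $|\sigma-s|$ on their
ranges of integration. Hence $K:\mathcal C\to\mathcal C$ is bounded. Any
solution $z\in\mathcal C$ of $\dot z=Az+h$ satisfies
\begin{equation}\label{voc}
z(\sigma)=e^{A\sigma}Pz(0)+(Kh)(\sigma).
\end{equation}
This is variation of constants, with initial time $0$ for $Pz$, and with initial
time tending to $-\infty$ for $Qz$.

Now let $\omega\in\Omega^u+\Omega^u$ and $a\in\C^N$. By (H2), the positive
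number $\omega$ is not an eigenvalue of $A$. Put $b:=(\omega-A)^{-1}a$. Then
\eqref{voc}, for $z=be^{\omega\sigma}$ and $h=ae^{\omega\sigma}$, reads
\begin{equation}\label{Kexp}
K(ae^{\omega\sigma})=be^{\omega\sigma}-\sum_{\mu\in S^u}e^{\mu\sigma}P_\mu b .
\end{equation}
The resolvents $(\omega-A)^{-1}$ are uniformly bounded: their norm is at most
$1$ for $\omega\ge\|A\|+1$, and only finitely many $\omega$ remain. Summing
\eqref{Kexp} term by term, we see that $K:\mathcal E_2\to\mathcal E$ is bounded
as well. Let $\kappa$ bound both operator norms of $K$.

\emph{Step 3: one fixed point.}
Fix $r>0$ with $\kappa L(r)\le\frac12$. For $\sigma\le0$, put
\[
\Gamma_R(\sigma):=\Gamma(\sigma-R),\qquad
y(\sigma):=e^{A\sigma}P\,\Gamma(-R)=\sum_{\mu\in S^u}e^{\mu\sigma}P_\mu\Gamma(-R).
\]
By \eqref{con}, we have $\|\Gamma_R\|_\infty\le r$ and $\|y\|_1\le r/2$ for all
large $R$. By \eqref{lip} and $g(0)=0$, the map
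\[
z\mapsto y+Kg(z)
\]
is then a contraction of the closed $r$-ball into itself, both in $\mathcal C$
and in $\mathcal E$. Its unique fixed point in the ball of $\mathcal C$ is
$\Gamma_R$, by \eqref{voc}. Its fixed point in the ball of $\mathcal E$ also
lies in the ball of $\mathcal C$, so the two coincide. Hence
$\Gamma_R=\sum a_\omega e^{\omega\sigma}\in\mathcal E$, and
$c_\omega:=a_\omega e^{\omega R}$ are the required coefficients.
\end{proof}

\section{Proof of main results}\label{Pro}

\begin{proof}[Proof of theorems \ref{thmhom} and \ref{thmhet}]
Suppose the connecting orbit $\Gamma$ is complex entire. Since their exponents
are real, the series \eqref{series} converge absolutely and uniformly on the
half-planes $\Re t\le-R$ and $\Re t\ge R$, respectively, with bounded sums. By
the identity theorem and continuity, they represent $\Gamma$ there. Thus
\begin{equation}\label{outside}
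\Gamma \text{ is bounded on } |\Re t|\ge R .
\end{equation}

By compactness of the torus, choose integers $n_1<n_2<\dots$ such that
$e^{\mi\mu n_k}$ converges for each of the finitely many $\mu\in S^u$. The times
$T_k:=n_{2k}-n_k\ge k$ then satisfy $e^{\pm\mi\omega T_k}\to1$ for all
$\omega\in S^u$, and hence for all $\omega\in\Omega^u$. Dominated convergence in
the first series gives
\[
\Gamma(-R\pm\mi T_k)\to\Gamma(-R)\qquad\text{for } k\to\infty .
\]
By the identity theorem, $\Gamma$ solves \eqref{ode} on all of $\C$. The
functions $\sigma\mapsto\Gamma(\sigma\pm\mi T_k)$ therefore solve that same
autonomous ODE in real time. Continuous dependence on the initial value at
$\sigma=-R$ yields
\begin{equation}\label{across}
\Gamma(\sigma\pm\mi T_k)\to\Gamma(\sigma),\qquad
\text{uniformly for } |\sigma|\le R .
\end{equation}

Consider the rectangles $|\Re t|\le R$, $|\Im t|\le T_k$. Their vertical sides
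are controlled by \eqref{outside}, and their horizontal sides by \eqref{across}.
So $|\Gamma|\le M$ on their boundaries, with $M$ independent of $k$. By the
maximum principle for each component, $|\Gamma|\le M$ also holds inside. The
rectangles exhaust the strip $|\Re t|\le R$. Together with \eqref{outside}, this
shows that $\Gamma$ is bounded on $\C$. By Liouville's theorem $\Gamma$ is
constant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of corollary \ref{corblow}]
Let $Z(\sigma_0,\tau)$ denote the solution of \eqref{imag}. Suppose it exists
for all real $\sigma_0$ and $\tau$. Then $Z=Z(\sigma,\tau)$ is smooth on $\R^2$,
and $w:=\partial_\sigma Z-f(Z)$ solves the linear problem
\[
\partial_\tau w=\mi f'(Z)\,w,\qquad w(\sigma,0)=0 .
\]
Hence $w=0$, and $\partial_\tau Z=\mi f(Z)=\mi\,\partial_\sigma Z$. These are
the Cauchy--Riemann equations. Thus $Z$ is an entire extension of $\Gamma$,
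contrary to theorems \ref{thmhom} and \ref{thmhet}.

For some $\sigma_0$, the maximal interval of existence of \eqref{imag} must
therefore have a finite endpoint $\tau^*\neq0$. Since $f$ is defined on all of
$\C^N$, we have $|Z(\sigma_0,\tau)|\to\infty$ for $\tau\to\tau^*$. In the real
case, uniqueness gives $Z(\sigma_0,-\tau)=\overline{Z(\sigma_0,\tau)}$, so that
blow-up also occurs at $-\tau^*$.
\end{proof}

\section{Resonant and complex spectra}\label{Lim}

The spectral assumptions have entered only through the real exponential series
of lemma \ref{lemexp}. Each part of (H1) and (H2) is needed for that lemma.
Indeed, consider the following planar systems and solutions:
\[
\begin{array}{lll}
\text{resonance:}
 & \dot x=x,\ \ \dot y=2y+x^2, & (e^t,\ te^{2t});\\[.5ex]
\text{Jordan block:}
 & \dot x=x,\ \ \dot y=x+y, & (e^t,\ te^{t});\\[.5ex]
\text{nonreal eigenvalues:}
 & \dot x=x-y,\ \ \dot y=x+y,\quad & (e^t\cos t,\ e^t\sin t).
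\end{array}
\]
Each solution tends to the hyperbolic equilibrium $0$ for real $t\to-\infty$,
but is unbounded on every vertical line. The bound \eqref{outside} is therefore
no longer a consequence of local dynamics in these cases. None of the three
solutions is a connecting orbit. They only mark the limits of the method, which
does not decide the question of \cite{Fiedler} on complex entire homoclinic
orbits for general hyperbolic spectra.

\end{document}
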